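\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title[Skew product groups of nilpotent groups]{Skew product groups of nilpotent groups and the derived length of a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\fs{\mathfrak{s}}
\def\fh{\mathfrak{h}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dl}{dl}

\begin{document}

\begin{abstract}
Suppose that a finite group $G$ is the product of nilpotent subgroups $A$ and $B$ of classes $\alpha\ge1$ and $\beta$. We prove that the derived length of $G$ is at most $K\alpha$, where $K$ depends only on $\beta$ and on the number of generators of $B$. A recent example shows that the number of generators cannot be left out. For cyclic $B$ we obtain the bound $6\log_2(\alpha+2)+22$, which has the right order of magnitude. It applies to the skew product group of every skew-morphism of a finite nilpotent group.
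\end{abstract}

\maketitle

\section{Introduction}
A permutation $f$ of a finite group $A$ is a \emph{skew-morphism} if $f(1)=1$ and there is a function $\pi:A\to\Z$ with $f(xy)=f(x)f^{\pi(x)}(y)$ for all $x,y\in A$. Jajcay and \v{S}ir\'a\v{n} \cite{JS} introduced the notion to describe regular Cayley maps. Together with the left translations of $A$, the permutation $f$ generates its \emph{skew product group}. The groups obtained in this way are exactly the finite products $G=AB$ in which $B$ is cyclic and core-free and $A\cap B=1$, see \cite{CJT}.

The study of the skew-morphisms of $A$ usually starts from a theorem on the structure of $G$. Kov\'acs and Nedela \cite{KN17} classified the skew-morphisms of cyclic groups of odd prime power order using Huppert's theorem that a product of two cyclic $p$-groups, $p$ odd, is metacyclic. For abelian $A$ one has It\^o's theorem \cite{It} that a product of two abelian groups is metabelian; see \cite{CJT,DLYZ,He} for this case. For non-abelian nilpotent $A$ there are results on particular families, such as \cite{LY}, but we know of no general substitute for It\^o's theorem. Finding one is part of an old question on factorised groups. Below $\dl(G)$ denotes the derived length of $G$.

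\begin{prob}
Let a finite group $G$ be the product of nilpotent subgroups $A$ and $B$ of classes $\alpha$ and $\beta$. When is $\dl(G)$ bounded in terms of $\alpha$ and $\beta$?
\end{prob}

Such a group is soluble by the Kegel--Wielandt theorem. It was long conjectured that $\dl(G)\le\alpha+\beta$, see \cite{AFG}. Cossey and Stonehewer \cite{CS} disproved this, and Kazarin \cite[Problem~14.43]{KM} asked for some other bound, possibly a linear one. The following result reduces the question to $p$-groups.

\begin{thm}\label{GP}{\rm \cite{Gr,Pe}}
If a finite group $G$ is the product of nilpotent subgroups of classes $\alpha$ and $\beta$, then $G^{(\alpha+\beta)}$ is nilpotent.
\end{thm}

For $p$-groups there are bounds involving the orders of the commutator subgroups of the factors \cite{Ma,Mo}. Closest to our work are the results of Jabara and McCann. Jabara \cite{Ja} proved that $\dl(G)\le2\beta$ when $A$ is abelian and $B$ has rank $2$. McCann \cite{Mc} treated products of a cyclic $p$-group, $p$ odd, with a $p$-group whose class is small compared with $p$. In the opposite direction, the recent preprint \cite{Ex} constructs finite products of an abelian group and a group of class $2$ with arbitrarily large derived length. So the classes alone do not suffice. We prove that it is enough to add the number of generators of \emph{one} factor.

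\begin{thm}\label{T-main}
For all positive integers $d$ and $\beta$ there is a constant $K(d,\beta)$ with the following property. Let $G=AB$ be a finite group, where $A$ is nilpotent of class $\alpha\ge1$, and $B$ is nilpotent of class at most $\beta$ and generated by $d$ elements. Then
$$\dl(G)\le K(d,\beta)\,\alpha.$$
\end{thm}

There is no restriction on the primes involved, on the number of generators of $A$, or on $A\cap B$. By passing to finite quotients one sees that a residually finite group is soluble whenever it is the product of a nilpotent subgroup and a finitely generated nilpotent subgroup.

Our proof uses a compactness argument and gives no value for $K(d,\beta)$. In the case relevant to skew-morphisms, a different argument gives an explicit and much smaller bound.

\begin{thm}\label{T-cyclic}
Let $G=AB$ be a finite group, where $A$ is nilpotent of class $\alpha$ and $B$ is cyclic. Then
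$$\dl(G)\le 6\log_2(\alpha+2)+22.$$
In particular, this holds for every skew product group of $A$, and hence for the orientation-preserving automorphism group of every regular Cayley map on $A$.
\end{thm}

Since $A$ itself can have derived length $\lfloor\log_2\alpha\rfloor+1$, the bound is optimal up to a constant factor. In neither theorem can the class of $A$ be replaced by its derived length: metacyclic $p$-groups already have skew product groups of arbitrarily large derived length.

In Section~2 we reduce the problem for $p$-groups to a question on the action of $G$ on its abelian sections. Section~3 contains the main step towards Theorem~\ref{T-main}. There we bound the derived length of the normal closure of $Z(A)$ in terms of $B$ alone, see Theorem~\ref{T-centre}. Section~4 deals with $p$-groups having a cyclic factor, see Theorem~\ref{T-p}. In Section~5 we pass to groups of arbitrary order and give the metacyclic example.

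\section{Preliminary results}
We write $[x,y]=xyx^{-1}y^{-1}$, and $X^G$ for the normal closure of $X$ in $G$. By a \emph{module} for a finite $p$-group $G$ we mean a finite abelian $p$-group, written additively, on which $G$ acts from the left. Its \emph{rank} is its least number of generators as an abelian group. An \emph{abelian section} of $G$ is an abelian quotient $M/M_0$ of two normal subgroups of $G$. It is a module under conjugation.

For $H\le G$ let $I_H$ be the augmentation ideal of $\Z H$. For a module $V$ put
$$\lambda(H,V)=\min\{\nu\ge0 : I_H^\nu V=0\}.$$
This number is subadditive along a series of submodules. On a sum of submodules it is the maximum of its values on the summands. It does not change when $V$ is replaced by its dual $V^*=\Hom(V,\Q/\Z)$. If $H_1,\ldots,H_k$ are normal in $G$, then
\begin{equation}\label{fitting}
\lambda(H_i,V)\le\nu+1\ \text{for all } i\implies\lambda(H_1\cdots H_k,V)\le k\nu+1,
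\end{equation}
because a product of $k\nu+1$ of the ideals $I_{H_i}\Z G$ involves one of them $\nu+1$ times.

The first lemma is a form of a classical argument of P.~Hall, cf.\ \cite[III.7]{H67}.

\begin{lem}\label{hall}
Let $H$ be a normal subgroup of a finite $p$-group $G$, and let $\nu\ge1$. If $\lambda(H,V)\le\nu$ for every abelian section $V$ of $G$, then $\dl(H)\le\log_2\nu+2$.
\end{lem}

\begin{proof}
Put $i=\lfloor\log_2\nu\rfloor+1$, $M_0=H^{(i)}$ and $M_{j+1}=[M_j,H]$. Then $M_0\le\gamma_{2^i}(H)\le\gamma_{\nu+1}(H)$. The hypothesis and the three subgroups lemma give
$$M_\nu\le M_0'\le[M_0,\gamma_{\nu+1}(H)]\le M_{\nu+1}.$$
As $H$ is nilpotent, $M_\nu=1$, and so $M_0'=1$.
\end{proof}

\begin{lem}\label{rank}
If $V$ is a finite abelian $p$-group of rank $n$, then every generating set of a $p$-subgroup of $\Aut(V)$ contains a generating subset with at most $3n^2$ elements.
\end{lem}

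\begin{proof}
Write $V$ as a quotient of $(\Z_{p^k})^n$ with $k\ge2$. Automorphisms of $V$ lift to this group, so our $p$-group is a quotient of a $p$-subgroup $P$ of $\GL_n(\Z_{p^k})$. Every subgroup of the kernel of reduction modulo $p^2$ is generated by $n^2$ elements \cite[Theorem~5.2]{DDMS}. The image of $P$ modulo $p^2$ has order at most $p^{2n^2}$. Thus $P$ is generated by $3n^2$ elements, and the Burnside basis theorem applies.
\end{proof}

Let $B$ be a $d$-generator finite $p$-group of class at most $\beta$, and put $h=d+d^2+\cdots+d^\beta$. Every quotient of a subgroup of $B$ has a series with at most $h$ cyclic factors. A $p$-element of $\GL_n(\F_p)$ has order at most $p^{\lceil\log_pn\rceil}$. Hence, for every subgroup $B_1\le B$ and every homomorphism $\varphi:B_1\to\GL_n(\F_p)$,
\begin{equation}\label{small}
|\varphi(B_1)|\le p^{h\lceil\log_2n\rceil}.
\end{equation}

Given $A\le G$ and an abelian section $V=M/M_0$, we denote by $V_A$ the $A$-submodule $(A\cap M)M_0/M_0$. The next lemma uses a counting argument familiar from the study of regular subgroups of affine groups.

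\begin{lem}\label{corank}
Let $G=AB$ be a finite $p$-group with $B$ as above, and let $V$ be an abelian section of $G$.
\begin{enumerate}[(i)]
\item The rank of $V/V_A$ is at most a number $\rho$ depending only on $h$.
\item If $B$ is cyclic, then $V/V_A$ is cyclic or has order $4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=M/M_0$ and $W=V/V_A$. The cosets of $AM_0$ in $AM$ may be identified with $W$, so that $M$ acts by translations and $A$ by automorphisms. Since $AM=(B\cap AM)A$, the group $B\cap AM$ acts transitively on $W$ by affine maps. The same then holds for $W/pW\cong\F_p^e$, whose affine group embeds in $\GL_{e+1}(\F_p)$. By \eqref{small}, $e\le h\lceil\log_2(e+1)\rceil$. This proves (i).

Let $B$ be cyclic and $e\ge2$. Then $\GL_{e+1}(\F_p)$ has an element of order $p^e$, so $p^{e-1}<e+1$, and $p=e=2$. Let $x\mapsto ux+b$ be the full cycle on $W$ induced by a generator of $B\cap AM$. As $u^2$ is trivial on $W/2W$, the fourth power of this cycle sends $0$ to $(1+u)(1+u^2)b\in(1+u)2W$. The orbit of $0$ under the fourth power therefore lies in $(1+u)2W$. It has $|W|/4=|2W|$ elements, and $1+u$ is nilpotent. Thus $2W=0$.
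\end{proof}

\section{The normal closure of $Z(A)$}
The subgroup $B$ is transitive on the conjugacy class in $G=AB$ of each element of $Z(A)$. The next theorem may thus be compared with Kazarin's extension \cite{Ka} of Burnside's lemma, by which a conjugacy class of prime power size generates a soluble subgroup.

\begin{thm}\label{T-centre}
There is a function $f(d,\beta)$ such that
$$\dl\big(Z(A)^G\big)\le f(d,\beta)$$
for every finite $p$-group $G=AB$ in which $B$ is a $d$-generator group of class at most $\beta$.
\end{thm}

We need three lemmas. The first concerns linear groups, and the second transfers it to modules of bounded rank. The third finds a module of bounded rank in the dual of an arbitrary abelian section.

\begin{lem}\label{linear}
Let $G=AB$ be a subgroup of $\GL_n(F)$, where $F$ is a field of characteristic $0$. If $B$ is nilpotent and all finite quotients of $G$ are soluble, then $Z(A)^G$ is soluble.
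\end{lem}

\begin{proof}
We may take $F$ algebraically closed. Let $\mathbf G,\mathbf A,\mathbf B$ be the Zariski closures. The set $\mathbf{AB}$ is a dense orbit of $\mathbf A\times\mathbf B$ on $\mathbf G$, so it is open. In characteristic $0$ this gives $\Lie\mathbf G=\Lie\mathbf A+\Lie\mathbf B$.

Let $\fs$ be the quotient of $\Lie\mathbf G$ by its radical. The kernel of the action of the identity component $\mathbf G^\circ$ on $\fs$ is central modulo the radical of $\mathbf G^\circ$, and $\mathbf G/\mathbf G^\circ$ is a finite quotient of $G$. Hence the kernel of the action of $\mathbf G$ on $\fs$ is soluble. It suffices to show that every $z\in Z(A)$ acts trivially on $\fs$.

Let $\fh$ be the subalgebra of $\fs$ fixed by $z$, and let $\fb$ be the image of $\Lie\mathbf B$. Then $\fb$ is nilpotent and $\fs=\fh+\fb$. Suppose that $k=\dim\fs/\fh>0$. Since $z$ preserves the Killing form, there are isomorphisms of $\fh$-modules
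$$\fs/\fh\cong(z-1)\fs=\fh^\perp\cong(\fs/\fh)^*,$$
where in this proof the star denotes the dual space. So $\fh$ acts on $\fs/\fh$ with trace zero, and it annihilates a non-zero form $\omega\in\bigwedge^k(\fs/\fh)^*\subseteq\bigwedge^k\fs^*$. The restriction of $\omega$ to $\fb$ is non-zero, because $\fb$ maps onto $\fs/\fh$.

Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is $\fs$-invariant and $\omega_1$ generates an $\fs$-module $M$ without trivial constituents. Then $\fh\omega_1=0$. The enveloping algebras satisfy $U(\fs)=U(\fb)U(\fh)$, and therefore $M=\fs M=\fb M$. As $\fb$ acts nilpotently on $\bigwedge^k\fb^*$, every form in $M$ vanishes on $\fb$.

It remains to show that $\omega_0$ vanishes on $\fb$ as well. Embed $\fb$ in a Borel subalgebra with Cartan subalgebra $\ft$. On weight vectors of the Borel subalgebra, $\omega_0$ can be non-zero only if their weights add up to $0$, that is, if all of them lie in $\ft$. Now $\ft$ is spanned by coroots. Consider $\omega_0(x_1,\ldots,x_k)$, where all $x_i\in\ft$ and $x_1$ is a coroot. After subtracting multiples of $x_1$, we may assume that the corresponding reflection fixes $x_2,\ldots,x_k$. This reflection preserves $\omega_0$ and negates $x_1$, so the value is $0$. Thus $\omega$ vanishes on $\fb$, a contradiction.
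\end{proof}

\begin{lem}\label{bounded}
For all $n$ and $\beta$ there are integers $m$ and $\nu$ with the following property. If $G=AB$ is a finite $p$-group, $B$ has class at most $\beta$, and $V$ is a $G$-module of rank at most $n$, then
$$\lambda\big((Z(A)^G)^{(m)},V\big)\le\nu.$$
\end{lem}

\begin{proof}
By a theorem of Zassenhaus \cite[Chapter~3]{We}, there is $m=m(n)$ such that soluble linear groups of degree $n$ over any field have derived length at most $m$. We use this $m$.

Suitable submodules $p^jV$ form a series of $V$ with at most $n$ homocyclic factors. After adding trivial summands and replacing $G$ by its image, it is therefore enough to treat $V=(\Z_{p^k})^n$ and $G\le\GL_n(\Z_{p^k})$.

If a group is generated by a normal subset $X$, then its commutator subgroup is generated by the normal subset $\{[x,y]:x,y\in X\}$. So $H=(Z(A)^G)^{(m)}$ is generated by values of the $m$th derived word at conjugates of elements of $Z(A)$. By Lemma~\ref{rank}, it is generated by $3n^2$ such values.

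Suppose that no $\nu$ exists. Choose examples $G_i=A_iB_i\le\GL_n(S_i)$, where $S_i=\Z_{p_i^{k_i}}$, with $\lambda(H_i,S_i^n)>i$. Taking ultraproducts over a non-principal ultrafilter, we obtain a commutative ring $S$ and a group $G=AB\le\GL_n(S)$ in which $B$ has class at most $\beta$. The chosen generators of the $H_i$ give elements
$$g_1,\ldots,g_{3n^2}\in(Z(A)^G)^{(m)}.$$
For all primes $\ell$ with at most one exception, every element of $G$ is an $\ell$th power. Thus every finite quotient of $G$ has prime power order.

Let $P$ be a prime ideal of $S$. If $S/P$ has characteristic $0$, then the image of $Z(A)^G$ in $\GL_n(S/P)$ is soluble by Lemma~\ref{linear}. If it has characteristic $\ell>0$, then $p_i=\ell$ for almost all $i$ and $S/P=\F_\ell$. The image of $G$ is then finite, and so soluble. In both cases $g_j\equiv1\pmod P$ for all $j$.

The finitely many entries of the matrices $g_j-1$ are therefore nilpotent. Hence, for some $\nu$, every product of $\nu$ of them is zero. The same equations hold in $S_i$ for almost all $i$. For these $i$, the group $H_i$ is trivial modulo an ideal $J_i$ of $S_i$ with $J_i^\nu=0$. So $\lambda(H_i,S_i^n)\le\nu$ for infinitely many $i$, a contradiction.
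\end{proof}

For the rest of the section, $G=AB$ is as in Theorem~\ref{T-centre} and $V$ is an abelian section of $G$. Put
$$Q=Z(A)^G,\qquad G_1=AQ=AB_1,\quad\text{where } B_1=B\cap AQ.$$
Let $\Lambda=V^*$, and let $\Lambda_0\le\Lambda$ be the annihilator of $V_A$. This is an $A$-submodule of rank at most $\rho$, by Lemma~\ref{corank}(i). Since $Z(A)$ centralises $V_A$,
\begin{equation}\label{z}
(z-1)\Lambda\le\Lambda_0\quad\text{for all } z\in Z(A).
\end{equation}
Let $\Lambda_1$ be the $G_1$-submodule generated by $\Lambda_0$.

\begin{lem}\label{orbit}
The rank of $\Lambda_1$ is bounded in terms of $d$ and $\beta$.
\end{lem}

\begin{proof}
Let $W=\Lambda_1/p\Lambda_1$ have dimension $n\ge1$, and let $W_0$ be the image of $\Lambda_0$ in $W$. Let $\Sigma$ be the orbit of the subspace $W_0$ under $G_1$. Its members span $W$. Since $A$ stabilises $W_0$, both $Q$ and $B_1$ are transitive on $\Sigma$. By \eqref{small}, $|\Sigma|\le p^{h\lceil\log_2n\rceil}$.

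Choose $G$-conjugates $y_1,y_2,\ldots$ of elements of $Z(A)$ one at a time, so that the orbit of $W_0$ under $\langle y_1,\ldots,y_j\rangle$ grows at each step. These conjugates generate $Q$, so we can continue until the orbit is $\Sigma$. All the orbits have $p$-power size. Hence the process ends with $j\le h\lceil\log_2n\rceil$.

The subspace $W_0+\sum_{i\le j}(y_i-1)W$ is invariant under $y_1,\ldots,y_j$. It therefore contains every member of $\Sigma$, and equals $W$. By \eqref{z}, each $(y_i-1)W$ has dimension at most $\rho$. We obtain
$$n\le\rho\,(1+h\lceil\log_2n\rceil),$$
which bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-centre}]
Let $n$ be the bound in Lemma~\ref{orbit}. Take $m$ and $\nu$ from Lemma~\ref{bounded}, and put $k=3n^2$. These numbers depend only on $d$ and $\beta$.

Let $Q_1=Z(A)^{G_1}$. Lemma~\ref{bounded}, applied to $G_1=AB_1$, gives $\lambda(Q_1^{(m)},\Lambda_1)\le\nu$. By \eqref{z}, $Q_1$ is trivial on $\Lambda/\Lambda_1$. Thus $\lambda(Q_1^{(m)},\Lambda)\le\nu+1$, and the same is true for every $G$-conjugate of $Q_1$.

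These conjugates are normal in $Q$ and generate it. By Lemma~\ref{rank}, the image of $Q$ in $\Aut(\Lambda_1)$ is the product of the images of $k$ of them. The image of $H=Q^{(km)}$ lies in the product of the $m$th derived subgroups of these $k$ images. Hence $\lambda(H,\Lambda_1)\le k\nu+1$ by \eqref{fitting}.

As $H$ is normal in $G$, the same bound holds on $\sum_{g\in G}g\Lambda_1$. By \eqref{z}, $Q$ is trivial on the quotient of $\Lambda$ by this sum. So $\lambda(H,V)=\lambda(H,\Lambda)\le k\nu+2$ for every abelian section $V$. Lemma~\ref{hall} now gives
\[\dl(Q)\le km+\log_2(k\nu+2)+2.\qedhere\]
\end{proof}

\section{The $p$-groups $A\langle t\rangle$}
This section does not depend on the previous one. Its aim is the following theorem.

\begin{thm}\label{T-p}
If $G=A\langle t\rangle$ is a finite $p$-group and $A$ has class $\alpha$, then $\dl(G)\le6\log_2(\alpha+2)+20$.
\end{thm}

\subsection{The action on the cosets of $A$}
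Let $G=A\langle t\rangle$ be a finite $p$-group with $|G:A|=p^k$. We identify the coset $t^xA$ with the element $x$ of $\Omega=\Z_{p^k}$. Then $t(x)=x+1$, and $A$ is the stabiliser of $0$. The subgroups containing $A$ are the $A\langle t^{p^i}\rangle$, so the residue classes $y+p^i\Omega$ are blocks for $G$. Let $N_i$ be the kernel of the action on these blocks. Each $N_i/N_{i+1}$ is abelian, and so $G^{(i)}\le N_i$. The subgroup $\langle t^{p^i}\rangle$ of $N_i$ is transitive on each block.

Schur rings were brought into the study of skew-morphisms in \cite{KN11}. We need only Schur's multiplier theorem \cite[Theorems~23.9 and 24.1]{Wi}. It says that if a permutation group on $\Z_n$ contains the translations, then multiplication by any unit permutes the orbits of the stabiliser of $0$.

\begin{lem}\label{schur}
There are a subgroup $G^+$ of index at most $2$ in $G$ containing $t$, and an integer $s\ge1$, such that the following hold for $A^+=A\cap G^+$.
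\begin{enumerate}[(i)]
\item For every $x$ prime to $p$, the $A^+$-orbit of $x$ is $x+p^s\Omega$.
\item $A^+\le N_s$. In particular, $G^+/(G^+\cap N_s)$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G^+=G$ if $p$ is odd, and $G^+=N_2\langle t\rangle$ if $p=2$. In the second case the index is at most $2$, since a $2$-group of degree $4$ has order at most $8$. The $A^+$-orbit $X$ of $1$ lies in $1+p\Omega$, and in $1+4\Omega$ if $p=2$. These are cyclic groups of units. For $x\in X$, the set $xX$ is an orbit containing $x$, so $xX=X$. Thus $X$ is a subgroup, and $X=1+p^s\Omega$ for some $s\ge1$. The orbit of a unit $x$ is $xX$, which gives (i).

The stabiliser $A^+\langle t^{p^s}\rangle$ of the block $p^s\Omega$ in $G^+$ also fixes $1+p^s\Omega$. It is therefore normalised by $t$, and so fixes every block. This gives (ii).
\end{proof}

We next recall the well-known structure of certain permutation modules. Let a $p$-group $N$ act on a set $\Delta$ on which some $\tau\in N$ is a full cycle, and put $P=\F_p\Delta$. The only $\langle\tau\rangle$-submodules of $P$ are the $P_m=(\tau-1)^mP$. They must therefore form the composition series of $P$ as an $N$-module. For $1\le m<|\Delta|$ define a homomorphism $\sigma_m:N\to\F_p$ by
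\begin{equation}\label{sigma}
(g-1)w\equiv\sigma_m(g)(\tau-1)w\pmod{P_{m+1}}\quad\text{for } w\in P_{m-1}.
\end{equation}
With $\tau$ fixed, $\sigma_m$ depends only on the isomorphism type of the $N$-module $P_{m-1}/P_{m+1}$. As above, we identify $\Delta$ with a cyclic group on which $\tau$ is the translation by $1$.

\begin{lem}\label{steps}
With this notation the following hold.
\begin{enumerate}[(i)]
\item $g(x)\equiv x+\sigma_1(g)\pmod p$ for all $g\in N$ and $x\in\Delta$. Moreover, $\sigma_m=\sigma_1$ whenever $p\nmid m$.
\item If $p=2$ and $|\Delta|\ge4$, then $\sigma_2(g)$ is the parity of the permutation induced by $g$ on the residue classes modulo $4$. Moreover, $\sigma_m=\sigma_2$ whenever $m\equiv2\pmod4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ divide $|\Delta|$ and let $0\le a<|\Delta|/q$. The module $P_{aq}=(\tau^q-1)^aP$ is the direct sum of its intersections with the spans of the residue classes modulo $q$. So $P_{aq}/P_{(a+1)q}$ is a direct sum of $q$ lines, which $N$ permutes as it permutes the classes. The stabiliser of a line is a $p$-group, and so acts trivially on it. Hence $P_{aq}/P_{(a+1)q}\cong P/P_q$. It follows that $\sigma_m=\sigma_{m'}$ if $m\equiv m'\not\equiv0\pmod q$.

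On $P/P_p$ every element of $N$ acts as a power of $\tau$, and (i) follows. If $p=2$, then modulo $4$ the group $N$ acts inside the dihedral group generated by $x\mapsto x+1$ and $x\mapsto-x$. Both permutations are odd, and \eqref{sigma} gives $\sigma_2=1$ on both. This proves (ii).
\end{proof}

\subsection{Modules generated by a vector fixed by $A$}
We say that a $G$-module $V$ has \emph{type $c$} if it has an $A$-submodule $V_0$ such that $I_A^cV_0=0$ and $V/V_0$ is a cyclic group. This property passes to submodules and quotients, and it is kept when $A$ is replaced by a subgroup. If $v\in V$ is fixed by $A$, then
\begin{equation}\label{perm}
g\,t^xv=t^{g(x)}v\quad\text{for } g\in G,\ x\in\Omega.
\end{equation}
Thus the submodule generated by $v$ is $\Z[t]v$, a quotient of $\Z\Omega$.

\begin{lem}\label{block}
There is a subgroup $N=(A\cap N)\langle\tau\rangle$ containing $G^{(4)}$, with $\tau\in\langle t\rangle$, which has the following property. If $V$ is a $G$-module of type $c$ and $v\in V$ is fixed by $A$, then $\Z[\tau]v$ has rank at most $3c+3$.
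\end{lem}

\begin{proof}
Replace $G$ and $A$ by the groups $G^+$ and $A^+$ of Lemma~\ref{schur}. We shall take $N=N_i$ and $\tau=t^{p^i}$ with $s\le i\le s+2$. Then $N$ contains the third derived subgroup of $G^+$, and so the fourth derived subgroup of the original group.

Let $i_0=s$ if $p$ is odd, and $i_0=s+2$ if $p=2$. If $|p^{i_0}\Omega|\le2$, then $i=i_0$ gives rank at most $2$. So assume that $|p^{i_0}\Omega|\ge3$. For $i\le i_0$ and $y\in\Omega$, let $\sigma_m^{i,y}$ be the homomorphisms \eqref{sigma} for the action of $N_i$ on $y+p^i\Omega$, with $\tau=t^{p^i}$.
\medskip

\noindent{\bf Claim (a).} There are $i$ and $y$ with $s\le i\le i_0$ and $\sigma_1^{i,y}\notin\{\sigma_1^{i,0},\sigma_2^{i,0}\}$.
\smallskip

The subgroup $A\le N_s$ fixes $0$ and is transitive on $1+p^s\Omega$, so $\sigma_1^{s,1}\ne\sigma_1^{s,0}$. For odd $p$ we have $\sigma_2^{s,0}=\sigma_1^{s,0}$, and the claim follows.

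Let $p=2$, and suppose that the claim fails. For $s\le i\le s+2$, the relation $\sigma_1^{i,y}=\sigma_1^{i,y'}$ on $\Omega$ is invariant under translations and has at most two classes. So $\sigma_1^{i,y}$ depends only on the parity of $y$.

Choose $a\in A$ with $a(1)=1+2^{s+1}$. Both $\sigma_1^{s,0}$ and $\sigma_1^{s,1}$ vanish at $a$, and hence $a\in N_{s+1}$. Also, $\sigma_1^{s+1,0}(a)=0$ and $\sigma_1^{s+1,1}(a)=1$. Since the claim fails, $\sigma_1^{s+1,1}=\sigma_2^{s+1,0}$. For even $y$ we can write
$$a(y)\equiv y+2^{s+2}u(y)\pmod{2^{s+3}},$$
where $u(y)\in\F_2$ depends only on $y$ modulo $2^{s+2}$. By Lemma~\ref{steps}(ii), the equality $\sigma_2^{s+1,0}(a)=1$ says that $u(0)\ne u(2^{s+1})$.

On the other hand, $a$ and $t^{-2}at^2$ agree modulo $2^{s+2}$. So $g=a^{-1}t^{-2}at^2$ lies in $N_{s+2}$, and $\sigma_1^{s+2,y}(g)=u(y+2)-u(y)$ for even $y$. This value is the same for all even $y$. Hence $u(y+4)=u(y)$, a contradiction.
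\medskip

Fix $i$ and $y$ as in Claim (a), and let $D$ be the stabiliser of $y$ in $N=N_i$. The $N$-module $W=\Z[\tau]v/p\Z[\tau]v$ is a quotient of the permutation module on $p^i\Omega$. Put $W_m=(\tau-1)^mW$.
\medskip

\noindent{\bf Claim (b).} $W_{m+3}\le I_DW_m$ for all $m\ge0$.
\smallskip

Otherwise some $D$-invariant linear form $\varphi$ on $W_m$ is non-zero on $W_{m+3}$. The mapping
$$w\mapsto\sum_{gD\in N/D}\varphi(g^{-1}w)\,gD$$
is an $N$-homomorphism from $W_m$ to the permutation module on $y+p^i\Omega$. Its image has dimension at least $4$. So the $4$-dimensional submodule of that permutation module is isomorphic to some $W_j/W_{j+4}$. With $q=|p^i\Omega|$ we get
$$\big(\sigma_{q-3}^{i,y},\sigma_{q-2}^{i,y},\sigma_{q-1}^{i,y}\big)=\big(\sigma_{j+1}^{i,0},\sigma_{j+2}^{i,0},\sigma_{j+3}^{i,0}\big).$$
By Lemma~\ref{steps}, at least two entries on the left equal $\sigma_1^{i,y}$, and at least two on the right belong to $\{\sigma_1^{i,0},\sigma_2^{i,0}\}$. This contradicts Claim (a).
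\medskip

Finally, $D$ lies in a conjugate of $A$, and $W$ is an elementary abelian subquotient of the $D$-module $V$. As $V$ has type $c$, this gives $I_D^{c+1}W=0$. By Claim (b), $W_{3c+3}=0$, so $\dim W\le3c+3$.
\end{proof}

\begin{lem}\label{padic}
Let $n,c\ge1$ and $e=\lceil\log_2n\rceil+1$. Suppose that $A$ has class at most $c$, that $V$ is a $G$-module of type $c$, and that $v\in V$ is fixed by $A$. If $\Z[t]v$ has rank at most $n$, then
$$\lambda\big(G^{(e+3)},\Z[t]v\big)\le10n^2c(c+1).$$
\end{lem}

\begin{proof}
Put $\tau=t^{p^e}$. Apply Lemma~\ref{schur} to the group $A\langle\tau\rangle$, which contains $G^{(e)}$. We obtain $A^+$ and $s$, and the subgroup $L=A^+\langle\tau^{p^s}\rangle$ contains $G^{(e+2)}$. Put
$$\theta=\tau-1,\qquad\eta=\tau^{p^s}-1,\qquad R=\Z[\tau]v,\qquad R_0=\theta R.$$
By \eqref{perm}, $R$ and $R_0$ are $A\langle\tau\rangle$-modules, and $I_LR\le\eta R$. The module $\Z[t]v$ is a sum of translates of $R$, and $G^{(e+3)}\le L'$ is normal in $G$. So it suffices to bound $\lambda(L',R)$. Let $b=s+3n$.
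\medskip

\noindent{\bf Claim (a).} $p^bR_0\le I_{A^+}R_0$. If $s\ge2n$, then also $I_LR\le p^{s-2n}R_0$.
\smallskip

Let $\cO$ be the localisation of $\Z$ at $p$. By the assumption on the rank, $v$ is annihilated by $F(t)$ for some monic $F\in\Z[T]$ of degree $n$ with $F\equiv(T-1)^n\pmod p$. We compute in the ring $S=\cO[T]/(F)$, writing $t$ for the image of $T$. This ring is free of rank $n$ over $\cO$ and acts on $\Z[t]v$.

Since $p^{e-1}\ge n$, we have $t^{p^{e-1}}\in1+pS$. Hence $\theta=p^2w$ for some $w\in S$. The subring $S_1=\cO[w]$ is spanned by $1,w,\ldots,w^{n-1}$, and so $p^{2n}S_1\subseteq\cO[\tau]$. The binomial theorem and induction on $j$ give
$$\tau^{p^j}-1=p^j\theta\varepsilon_j\quad\text{with }\varepsilon_j\in1+pS_1.$$
For $s\ge2n$ it follows that $\eta\in p^{s-2n}\theta\,\cO[\tau]$, which proves the second assertion.

By Nakayama's lemma, $\cO[w\varepsilon_1]=S_1$. Therefore $\cO[\tau^p]=\cO[p^3w\varepsilon_1]$ contains $p^{3n}S_1$. By Lemma~\ref{schur}(i) and \eqref{perm}, $\tau^x\eta v\in I_{A^+}R$ whenever $x\equiv1\pmod p$. As $\tau$ and $\varepsilon_s$ are units of $S_1$,
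$$I_{A^+}R\supseteq\tau\,\cO[\tau^p]\,\eta v\supseteq p^{3n+s}\theta S_1v\supseteq p^bR_0.$$
Lastly, $R=\Z v+R_0$ and $A^+$ fixes $v$, so $I_{A^+}R=I_{A^+}R_0$.
\medskip

\noindent{\bf Claim (b).} The group $p^{bc(c+1)}R_0$ is cyclic.
\smallskip

Let $U=R_0\cap V_0$, with $V_0$ as in the definition of type $c$. Then $R_0/U$ is cyclic, and so is the annihilator $Y$ of $U$ in $R_0^*$. By Claim (a), $p^b$ annihilates every $A^+$-fixed element of $R_0^*$.

We can choose $a\in A^+$ and an integer $\mu$ with $p^{b+1}\nmid\mu$ such that $a-1$ acts on $Y$ as multiplication by $\mu$. Indeed, if $p^bY=0$, take $a=1$ and $\mu=p^b$. Otherwise such an $a$ exists because $I_{A^+}(R_0/U)\ge p^b(R_0/U)\ne0$.

Let $\varphi\in R_0^*$ vanish on $I_{A^+}U$. Then $\delta(g)=g\varphi-\varphi$ lies in $Y$ for all $g\in A^+$. So $A^+$ acts on the coset $\varphi+Y$ by affine maps whose linear parts commute. Put $\psi=\mu\varphi-\delta(a)$. The commutator $[a,g]$ acts on the coset as the translation by
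$$\mu\delta(g)-(g-1)\delta(a)=(g-1)\psi.$$
Each further commutation with $a$ multiplies this element by $\mu$. Since $A$ has class at most $c$, we get $\mu^{c-1}(g-1)\psi=0$ for all $g\in A^+$. Thus $\mu^{c-1}\psi$ is fixed by $A^+$, and $p^b\mu^{c-1}\psi=0$. Restricting to $U$, we see that $p^{b(c+1)}\varphi$ vanishes on $U$.

This holds for every such $\varphi$, so $p^{b(c+1)}U\le I_{A^+}U$. Iterating $c$ times gives $p^{bc(c+1)}U=0$. Hence $p^{bc(c+1)}R_0$ is an image of $R_0/U$, and the claim follows.
\medskip

Put $R_1=p^{bc(c+1)}R_0$. By Claim (b), $L'$ is trivial on $R_1$. If $s\ge7n$, then $b\le2(s-2n)$, and Claim (a) gives $\lambda(L,R/R_1)\le2c(c+1)$. If $s<7n$, then $b\le10n-1$. In this case we use that $L$ is trivial on $R/R_0$ and that $R_0/R_1$ has composition length at most $nbc(c+1)$. In both cases
\[\lambda(L',R)\le n(10n-1)c(c+1)+2\le10n^2c(c+1).\qedhere\]
\end{proof}

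\begin{proof}[Proof of Theorem~\ref{T-p}]
Put $c=\alpha+1$, $n=3c+3$, $e=\lceil\log_2n\rceil+1$ and $H=G^{(e+7)}$. Let $N$ be the subgroup in Lemma~\ref{block}. Then $H\le N^{(e+3)}$, and $H$ is normal in $G$. Applying Lemma~\ref{padic} to $N$, and taking sums of translates, we obtain
\begin{equation}\label{layer}
\lambda(H,W)\le90c(c+1)^3
\end{equation}
for every $G$-module $W$ of type $c$ that is generated by vectors fixed by $A$.

Let $V$ be an abelian section of $G$. Then $I_A^\alpha V_A=0$, so $V$ has type $c$ by Lemma~\ref{corank}(ii). We filter $V$ in the manner of Kegel's argument for sums of nilpotent rings \cite{Ke}. In a module of type $j\ge1$, the submodule generated by the $A$-fixed vectors contains $I_A^{j-1}V_0$, so the quotient has type $j-1$. Thus $V$ has a series with $c$ factors to which \eqref{layer} applies, followed by a cyclic factor on which $H$ is trivial. Therefore
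$$\lambda(H,V)\le90c^2(c+1)^3+1\le90(c+1)^5.$$
By Lemma~\ref{hall},
$$\dl(G)\le e+9+\log_2\big(90(c+1)^5\big)\le6\log_2(c+1)+11+\log_2270,$$
and the theorem follows.
\end{proof}

\section{Products of arbitrary order}
Let $G=AB$ be finite with $A$ and $B$ nilpotent. Then $G$ is soluble. For every set of primes $\pi$, the product $A_\pi B_\pi$ of the Hall $\pi$-subgroups of the factors is a Hall $\pi$-subgroup of $G$. For both facts see \cite[VI.4]{H67}.

\subsection{A factor with a bounded number of generators}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Suppose first that $G$ is a $p$-group. The image of $A$ in $G/Z(A)^G$ has class at most $\alpha-1$. After $\alpha$ applications of Theorem~\ref{T-centre} we reach a quotient of $B$. So $\dl(G)\le\alpha f(d,\beta)+\beta$.

In general, this bound applies to each Sylow subgroup $A_pB_p$, and hence to every nilpotent subgroup of $G$. Theorem~\ref{GP} gives
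$$\dl(G)\le\alpha\big(f(d,\beta)+1\big)+2\beta.$$
We may take $K(d,\beta)=f(d,\beta)+2\beta+1$.
\end{proof}

\subsection{A cyclic factor}
For Theorem~\ref{T-cyclic} we need a replacement for Theorem~\ref{GP} that does not depend on $\alpha$. It can be read off from Gross's description \cite{Gr} of primitive products of nilpotent groups. We include a direct proof.

\begin{lem}\label{second}
If $G=AB$ is finite, $A$ is nilpotent and $B$ is cyclic, then $G''$ is nilpotent.
\end{lem}

\begin{proof}
A minimal counterexample $G$ has trivial Frattini subgroup and a unique minimal normal subgroup $V$. Thus $V=C_G(V)=O_p(G)$ for some prime $p$. Let $\bar G=G/V\ne1$. Its Fitting subgroup $\bar F$ is a $p'$-group.

The subgroup $\bar A_p\cap\bar B_p$ is normalised by $\bar B$. Its normal closure therefore lies in $\bar A_p$, and so is trivial. As $V\le A_pB_p$, it follows that $V=(V\cap A)(V\cap B)$.

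Let $e_A$ and $e_B$ be the operators on $V$ given by averaging over $A_{p'}$ and $B_{p'}$. They commute, since both of their products equal the average over the group $A_{p'}B_{p'}$. Their images span $V$, so $(1-e_A)(1-e_B)=0$. Now $A$ commutes with $e_A$ and $B$ with $e_B$. Hence $(1-e_A)g(1-e_B)=0$ for all $g\in G=AB$. Since $V$ is irreducible, $e_A=1$ or $e_B=1$. That is, $A_{p'}=1$ or $B_{p'}=1$.

If $A_{p'}=1$, then $\bar F$ is cyclic and self-centralising, so $\bar G''=1$. If $B_{p'}=1$, then $\bar F\le\bar A_{p'}$ centralises $V\cap A$. As $C_V(\bar F)=1$, we get $V\le B$, and $\bar G$ is abelian. In both cases $G''\le V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-cyclic}]
By Lemma~\ref{second}, $\dl(G)\le2+\max_p\dl(A_pB_p)$. Now apply Theorem~\ref{T-p}.
\end{proof}

\subsection{The hypotheses}
The triangular decomposition of a congruence subgroup shows that the classes cannot be replaced by derived lengths. Let $p$ be odd and $k\ge3$, and let $\Gamma_k$ be the group of matrices in $\SL_2(\Z_{p^k})$ congruent to $1$ modulo $p$. Its upper triangular matrices form a metacyclic group $A$, and its lower unitriangular matrices form a cyclic group $B$. We have $A\cap B=1$, and comparing orders gives $\Gamma_k=AB$.

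Conjugating $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ produces the diagonal entry $1+px$. So the core $B_0$ of $B$ is trivial modulo $p^{k-1}$. Thus $\Gamma_k/B_0$ is a skew product group of $A$ which maps onto $\Gamma_{k-1}$. The $i$th derived subgroup of $\Gamma_{k-1}$ is its congruence subgroup of level $p^{2^i}$. Hence
$$\dl(\Gamma_k/B_0)\ge\log_2(k-1),$$
although $A$ is metacyclic and $B$ is cyclic. Exchanging the two factors shows that the class of $B$ is also needed in Theorems~\ref{T-main} and \ref{T-centre}.

By \cite{Ex}, the dependence on $d$ in Theorem~\ref{T-main} cannot be removed in general. We do not know whether it can be removed for groups of odd order.

\end{document}
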